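\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\GalID}{\operatorname{Gal}_{\mathrm{ID}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}

\title[A Short Proof of the ID-Embedding Theorem]{A Short Proof of the
Iterative Differential Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ernst's theorem that iterative differential embedding
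problems with reduced kernel are properly solvable over the function field of a
curve over an algebraically closed field of positive characteristic. One
approximation argument treats all connected kernels, and the solution of the
inverse problem is a consequence instead of an ingredient.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a function field in one variable over an algebraically closed field
$K$ of characteristic $p>0$. Linear iterative differential (ID-) equations over
$F$ have a Galois theory, developed by B.H.~Matzat and M.~van der Put
\cite{MvdP03a}. Its groups are reduced linear algebraic groups over $K$, and all
of these occur \cite{MvdP03b}. Embedding problems describe how the Galois groups
fit together. One starts from a Picard-Vessiot extension $E/F$ with group $\cG$
and an epimorphism $\beta\colon\tG\to\cG$. A proper solution is a Picard-Vessiot
extension $\tE\supseteq E$ of $F$ with group $\tG$ for which $\beta$ is the
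restriction map. For finite groups, proper solutions exist by the work of
D.~Harbater \cite{Har95} and F.~Pop \cite{Pop95}. The general result is due to
S.~Ernst \cite{Ern11}:

\medskip
\textbf{Theorem:} \textit{Over a function field of one variable with
algebraically closed field of constants of characteristic $p>0$, an ID-embedding
problem of reduced linear algebraic groups is properly solvable whenever its
kernel is reduced.}
\medskip

Ernst's proof adapts a strategy of T.~Oberlies \cite{Obe03}. In nine steps it
breaks $\beta$ into epimorphisms of five types: those with finite kernel,
Frattini epimorphisms, and split epimorphisms with semisimple, toric or unipotent
kernel. These are treated with an equivariant matrix calculus for semidirect
products $\cG^\circ\rtimes H$. The semisimple and toric cases rest on the
solution of embedding problems with finite cokernel \cite[Corollary~8.9]{Mat01},
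which includes the inverse problem for connected groups. The unipotent case
extends a counting argument of A.~R\"oscheisen \cite{Roe07}.

The proof below uses only the factorization $\tG\to\tG/\cA^\circ\to\cG$, where
$\cA=\ker\beta$. We first construct the field $\tE$ with its $\tG$-action, as the
function field of a torsor, and then look for an invariant iterative derivation
$\theta$ without new constants. For a finite kernel there is exactly one
candidate, and it works. For a connected kernel we use that the absence of new
constants is a linear condition: the map $f\otimes g\mapsto f\,\theta(g)$ has to
be injective. Any one element can be removed from the kernel of this map by an
arbitrarily small change of $\theta$ (Proposition~\ref{prop perturb}). It
suffices to test injectivity on a space of countable dimension, so a convergent
sequence of such changes solves the problem.

Besides the foundations of Picard-Vessiot theory, we quote the theorem of
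Harbater and Pop and some classical facts on algebraic groups. They are stated in
Section~\ref{sec torsors}. The theorem of Harbater and Pop is the case of finite
groups, and \cite{Ern11} relies on it as well. We use no earlier result on
realizing groups of positive dimension.

Several ideas come from earlier work. Finite supplements, twisted forms and the
vanishing of Galois cohomology are used for this problem in
\cite{Mat01,Ern11}. Differential torsors, and the lifting of their derivations,
were introduced in characteristic zero by Bachmayr, Harbater, Hartmann and Wibmer
\cite{BHHW18}. For semidirect products of tori and finite groups, van der Put
also fixes the field before the iterative derivation \cite[Section~2.2]{vdP19}.
Our limit process is of Liouville type, like the constructions with lacunary
sequences in \cite{MvdP03a}. The contribution of this note is the argument of
Section~\ref{sec connected}, which works for every connected kernel over every
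given extension $E/F$.

\section{Basics and Notation}

The fields $K$ and $F$ are as in the introduction. A \textbf{group} is a reduced
linear algebraic group over $K$, unless another base field is named. Kernels are
taken in the sense of group schemes.

We write an \textbf{iterative derivation} of a ring $R$ as a ring homomorphism
\[
  \theta=\theta_T=\sum_{j\ge0}\partial^{(j)}T^j\colon R\to R[[T]],
  \qquad \partial^{(0)}=\id,\qquad \theta_U\circ\theta_T=\theta_{T+U}.
\]
Here and below, maps are applied to power series coefficientwise. The
\textbf{constants} are $C(R)=\{r\mid\theta(r)=r\}$. If $R$ is a domain, then
$\theta$ extends uniquely to $\Quot(R)$. The field $F$ carries an iterative
derivation with $C(F)=K$ and $\partial^{(1)}\neq0$. The last condition is the
usual convention and is implicit in \cite{Ern11}; see Remark~\ref{rem convention}.

An ID-field $E\supseteq F$ is an \textbf{iterative Picard-Vessiot extension}
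(IPV-extension) if $C(E)=K$ and $E=F(Y)$ for some $Y\in\GL_n(E)$ with
$\theta(Y)Y^{-1}\in\GL_n(F[[T]])$. We recall the standard facts from
\cite[Section~3]{MvdP03a} and \cite{Mau10}. The \textbf{IPV-ring}
$R=F[Y,\det(Y)^{-1}]$ is ID-simple, and the definition is equivalent to the one
by simple ID-rings. The map $\gamma\mapsto Y^{-1}\gamma(Y)$ identifies the group
$\GalID(E/F)$ of ID-automorphisms with $\cG(K)$ for a closed subgroup
$\cG\le\GL_{n,K}$, and $\Spec R$ is a $\cG$-torsor over $F$. (No non-reduced
Galois group schemes occur. Indeed, an element $t\in F$ with
$\partial^{(1)}(t)\ne0$ is a $p$-basis of $F$ and does not lie in $E^p$, so $E/F$
is separable.)

Put $F_l:=F^{p^l}$. This is again a function field in one variable over $K$. The
first lemma is the well-known Frobenius descent, compare
\cite[Proposition~5.1]{MvdP03a}.

\begin{lemma}\label{lem descent}
Let $R$ be an $F$-algebra.
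\begin{enumerate}
\item Let $\theta$ be an iterative derivation of $R$ extending that of $F$, and
put $R_l:=\{r\mid\theta(r)\equiv r \bmod T^{p^l}\}$. Then
$R=F\otimes_{F_l}R_l$, and
\[
  \partial^{(j)}=\partial^{(j)}_F\otimes\id_{R_l}\qquad\text{for } j<p^l.
  \tag{$\ast$}
\]
\item Conversely, let $R=R_0\supseteq R_1\supseteq\cdots$, where $R_l$ is an
$F_l$-subalgebra with $R=F\otimes_{F_l}R_l$. Then $(\ast)$ defines an iterative
derivation of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $F$-algebra homomorphism $F\otimes_{F_l}F\to F[T]/(T^{p^l})$,
$f\otimes g\mapsto f\theta(g)$, is surjective because $\partial^{(1)}\ne0$. Both
sides have dimension $p^l$, so it is bijective. Dually, the $\partial^{(j)}$ with
$j<p^l$ form an $F$-basis of the matrix algebra $\operatorname{End}_{F_l}(F)$.
Thus $R$ is a module over this algebra, and hence a direct sum of copies of $F$.
For $F$ the claim is clear.

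(2) The formulas $(\ast)$ for different $l$ agree. Each identity required of the
$\partial^{(j)}$ involves only finitely many $j$, so it is inherited from $F$ by
taking $l$ large.
\end{proof}

For an iterative derivation $\theta$ of an $F$-algebra $R$ extending that of $F$,
we put
\[
  \mu_\theta\colon R\otimes_KR\to R[[T]],\qquad f\otimes g\mapsto f\,\theta(g).
\]
The second lemma is a form of the classical Wronskian criterion.

\begin{lemma}\label{lem constants}
Let $L\supseteq F$ be an ID-field and let $V\subseteq L$ be a $K$-subalgebra with
$\Quot(V)=L$, not necessarily stable under the $\partial^{(j)}$. Then $C(L)=K$ if
and only if $\mu_\theta$ is injective on $V\otimes_KV$.
\end{lemma}

\begin{proof}
If $f,g\in V$ and $f/g$ is constant, then $\mu_\theta(g\otimes f-f\otimes g)=0$.
Injectivity gives $g\otimes f=f\otimes g$, that is, $f/g\in K$.

Conversely, let $C(L)=K$. If $\mu_\theta$ is not injective, there is a relation
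$\sum_{i=1}^nf_i\theta(g_i)=0$ with $f_i,g_i\in L$, where $f_1=1$ and the $g_i$
are linearly independent over $K$. Choose $n$ minimal. Applying $\theta_U$ gives
$\sum_i\theta_U(f_i)\theta_{T+U}(g_i)=0$. We substitute $T-U$ for $T$ and take
the coefficient of $U^j$. For $j\ge1$ this yields the shorter relation
$\sum_{i\ge2}\partial^{(j)}(f_i)\theta(g_i)=0$. By minimality all $f_i$ lie in
$K$. Setting $T=0$ in the original relation contradicts the independence of the
$g_i$.
\end{proof}

Groups act on torsors from the right. A $\cG$-torsor $P=\Spec R$ over a field
containing $K$ is smooth, so it is connected if and only if $R$ is a domain. This
holds if and only if the finite scheme $P/\cG^\circ$ is connected.

Let $\beta\colon\tG\to\cG$ be an epimorphism with kernel $\cA$. A \textbf{lift}
of $P$ is a $\tG$-torsor $Q=\Spec S$ together with an identification $Q/\cA=P$ of
$\cG$-torsors. Then $R=S^{\cA}$, and $Q\to P$ is an $\cA$-torsor. In particular
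$S$ is flat over $R$, and it is finite \'etale if $\cA$ is finite and reduced.

\section{ID-Embedding Problems}

\begin{defn}
An \textbf{ID-embedding problem} over $F$ consists of an IPV-extension $E/F$, an
identification of its Galois group with a group $\cG$, and an epimorphism of
groups $\beta\colon\tG\to\cG$. Its \textbf{kernel} is $\cA:=\ker\beta$. A
\textbf{proper solution} is an IPV-extension $\tE/F$ containing $E$, together
with an identification of its Galois group with $\tG$ under which restriction to
$E$ becomes $\beta$.
\end{defn}

Given such a problem, we write $R$ for the IPV-ring of $E/F$ and $P=\Spec R$ for
the corresponding connected $\cG$-torsor.

\begin{defn}
Let $Q=\Spec S$ be a lift of $P$. An iterative derivation of $S$ is
\textbf{admissible} if it extends that of $R$ and commutes with $\tG(K)$.
\end{defn}

\begin{prop}\label{prop criterion}
Let $Q=\Spec S$ be a connected lift of $P$ with an admissible iterative
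derivation, and put $\tE:=\Quot(S)$. If $C(\tE)=K$, then $\tE$ is a proper
solution.
\end{prop}

\begin{proof}
Embed $\tG$ in some $\GL_{n,K}$. The $\GL_n$-torsor induced from $Q$ is trivial
by Hilbert's Theorem~90, so there is an equivariant closed immersion
$Q\to\GL_{n,F}$. This means that $S=F[Y,\det(Y)^{-1}]$ for a matrix $Y$ with
$g(Y)=Yg$ for all $g\in\tG(K)$. The coefficients of $\theta(Y)Y^{-1}$ are
$\tG(K)$-invariant, so they have entries in $F$. Hence $\tE/F$ is an
IPV-extension, and its Galois group contains $\tG(K)$.

If $\gamma\in\GalID(\tE/F)$, then $Y$ and $\gamma(Y)$ are both $\tE$-points of
the torsor $Q$. Therefore $Y^{-1}\gamma(Y)\in\tG(\tE)\cap\GL_n(K)=\tG(K)$, and
the Galois group is $\tG$. It acts on $R$ through $\beta$, because $Q$ is a lift
of $P$.
\end{proof}

\section{Lifting of Torsors}\label{sec torsors}

In this section $k$ is a function field in one variable over $K$, and no
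derivations occur. We use the following three known theorems.

\begin{thm}[Harbater \cite{Har95}, Pop \cite{Pop95}]\label{thm HP}
Finite embedding problems over $k$ are properly solvable. That is, for every
epimorphism $H\to\overline H$ of finite groups, every connected
$\overline H$-torsor over $k$ has a connected lift.
\end{thm}

\begin{thm}[Borel, Serre {\cite[Lemme~5.11]{BS64}}]\label{thm BS}
Every group $\cG$ has a finite subgroup $H\le\cG(K)$ which maps onto
$\cG/\cG^\circ$.
\end{thm}

\begin{thm}\label{thm classical}
\leavevmode
\begin{enumerate}
\item Every torsor over $k$ under a connected reductive $k$-group is trivial.
\item Every connected reductive $k$-group is unirational over $k$.
\item A smooth connected unipotent $k$-group which splits over
$k^{\mathrm{sep}}$ splits over $k$, that is, it has a composition series with
factors $\mathbb G_a$.
\end{enumerate}
\end{thm}

\begin{proof}
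By Tsen's theorem $k$ has dimension $\le1$, so (1) is Steinberg's theorem
\cite[Theorem~1.9]{Ste65}, extended to imperfect fields in \cite[8.6]{BSp68}. For
(2) see \cite[Theorem~18.2]{Bor91}, and for (3) see \cite[Theorem~B.3.4]{CGP15}.
\end{proof}

A \textbf{$k$-form} of a group $\cA$ is a $k$-group which becomes isomorphic to
$\cA$ over $k^{\mathrm{sep}}$. Base change along a field embedding $\sigma$ is
indicated by a subscript $\sigma$.

\begin{lemma}\label{lem forms}
Let $\cB$ be a $k$-form of a connected group $\cA$.
\begin{enumerate}
\item Every $\cB$-torsor over $k$ has a $k$-point.
\item Let $\sigma\neq\tau$ be two $K$-embeddings of $k$ into an algebraically
closed field $\Omega$. Then the points $(\sigma(b),\tau(b))$ with $b\in\cB(k)$
are Zariski dense in $\cB_\sigma\times_\Omega\cB_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unipotent radical of $\cA$ is split, and gives a Galois stable subgroup of
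$\cB_{k^{\mathrm{sep}}}$. It descends to a normal subgroup $\cU$ of $\cB$ with
reductive quotient, and $\cU$ is split by Theorem~\ref{thm classical}(3). By
induction from the case of $\mathbb G_a$, all $\cU$-torsors over affine
$k$-schemes are trivial and $\cU$ is an affine space.

(1) If $X$ is a $\cB$-torsor, then $X/\cU$ has a $k$-point by
Theorem~\ref{thm classical}(1). The fibre of $X$ over this point is a
$\cU$-torsor, so it has a $k$-point too.

(2) The $\cU$-torsor $\cB\to\cB/\cU$ is trivial, so $\cB$ is unirational by
Theorem~\ref{thm classical}(2). Using a dominant $k$-morphism from an open subset
of some $\mathbb A^n_k$ to $\cB$, we are reduced to showing that
$\{(\sigma(u),\tau(u))\mid u\in k^n\}$ is dense in $\Omega^{2n}$. Choose $s\in k$
with $\sigma(s)\ne\tau(s)$, and take $u=c+sd$ with $c,d\in K^n$. The resulting
points $(c+\sigma(s)d,\,c+\tau(s)d)$ form the image of the dense set $K^{2n}$
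under a linear automorphism of $\Omega^{2n}$.
\end{proof}

Let $\beta\colon\tG\to\cG$ be an epimorphism with reduced kernel $\cA$. For a
$\tG$-torsor $Q$ over $k$, let $\cA_Q$ be the $k$-group scheme of those torsor
automorphisms of $Q$ which induce the identity on $Q/\cA$. Over
$k^{\mathrm{sep}}$ we may identify $Q$ with $\tG$, and then $\cA_Q$ is $\cA$
acting by left multiplication. Hence $\cA_Q$ is a $k$-form of $\cA$, and every
geometric fibre of $Q\to Q/\cA$ is a torsor under it.

\begin{prop}\label{prop lift}
Let $\beta\colon\tG\to\cG$ be an epimorphism with reduced kernel $\cA$.
\begin{enumerate}
\item If $\cA$ is connected and $Q,Q'$ are $\tG$-torsors over $k$, then every
isomorphism of $\cG$-torsors $Q/\cA\to Q'/\cA$ lifts to an isomorphism of
$\tG$-torsors $Q\to Q'$.
\item Every connected $\cG$-torsor $P$ over $k$ has a connected lift.
\end{enumerate}
\end{prop}

\begin{proof}
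(1) The scheme of all lifts of the isomorphism is an $\cA_Q$-torsor. It has a
$k$-point by Lemma~\ref{lem forms}(1).

(2) By Theorem~\ref{thm BS} there is a finite subgroup $H\le\tG(K)$ which maps
onto $\tG/\tG^\circ$, and hence onto $\cG/\cG^\circ$. By Theorem~\ref{thm HP},
$P/\cG^\circ$ lifts to a connected $H$-torsor $X$. Let $Q:=X\times^H\tG$ be the
induced $\tG$-torsor. It is connected, since $Q/\tG^\circ$ is a quotient of $X$.
By construction the $\cG$-torsors $Q/\cA$ and $P$ have isomorphic quotients by
$\cG^\circ$. So they are isomorphic by (1), applied to $\cG\to\cG/\cG^\circ$.
\end{proof}

\section{ID-Embedding Problems with Finite Kernel}

\begin{thm}\label{thm finite}
An ID-embedding problem over $F$ whose kernel is finite and reduced is properly
solvable.
\end{thm}

\begin{proof}
By Proposition~\ref{prop lift}(2), $P$ has a connected lift $Q=\Spec S$. Since
$S$ is \'etale over $R$, the map $\theta\colon R\to R[[T]]$ extends uniquely to a
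ring homomorphism $\theta\colon S\to S[[T]]$ with $\theta\equiv\id\bmod T$. The
identities $\theta_U\circ\theta_T=\theta_{T+U}$ and
$g^{-1}\circ\theta\circ g=\theta$, for $g\in\tG(K)$, hold on $R$ and hold modulo
the variables. Again because $S$ is \'etale over $R$, they hold on $S$. So
$\theta$ is admissible.

A constant $c\in\Quot(S)$ is algebraic over $E$. Applying $\partial^{(j)}$ with
$j\ge1$ to its monic minimal equation gives an equation of lower degree. Hence
the minimal polynomial has coefficients in $C(E)=K$, and $c\in K$. Now apply
Proposition~\ref{prop criterion}.
\end{proof}

\section{ID-Embedding Problems with Connected Kernel}\label{sec connected}

In this section we fix an ID-embedding problem over $F$ whose kernel $\cA$ is
reduced and connected.

\begin{lemma}\label{lem exist}
The torsor $P$ has a connected lift which carries an admissible iterative
derivation.
\end{lemma}

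\begin{proof}
The subrings $R_l\subseteq R$ of Lemma~\ref{lem descent}(1) are $\cG$-stable
domains with $R=F\otimes_{F_l}R_l$. So $\Spec R_l$ is a connected $\cG$-torsor
over $F_l$. By Proposition~\ref{prop lift}(2) it has a connected lift
$\Spec S_l$. By Proposition~\ref{prop lift}(1), the natural isomorphism
$F_l\otimes_{F_{l+1}}R_{l+1}\to R_l$ extends to a $\tG$-equivariant isomorphism
$F_l\otimes_{F_{l+1}}S_{l+1}\to S_l$. In this way the $S_l$ become a descending
chain of $\tG$-stable subrings of $S:=S_0$, with $R_l\subseteq S_l$ and
$S=F\otimes_{F_l}S_l$. Lemma~\ref{lem descent}(2) gives an iterative derivation
of $S$, and formula $(\ast)$ shows that it is admissible.
\end{proof}

We fix such a lift $Q=\Spec S$ and vary the iterative derivation. The next
proposition is the main step.

\begin{prop}\label{prop perturb}
Let $\theta$ be admissible, let $0\ne w\in S\otimes_KS$ and let $N\ge1$. Then
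there is an admissible $\theta'$ with $\theta'\equiv\theta\bmod T^N$ and
$\mu_{\theta'}(w)\neq0$.
\end{prop}

\begin{proof}
Choose $l$ with $p^l\ge N$, and write $S=F\otimes_{F_l}S_l$ by applying
Lemma~\ref{lem descent}(1) to $\theta$. Then $Q_l:=\Spec S_l$ is a $\tG$-torsor
over $F_l$, and $\cB:=\cA_{Q_l}$ is an $F_l$-form of $\cA$. Each $b\in\cB(F_l)$
induces an $R$-algebra automorphism $b^*$ of $S$. It commutes with $\tG(K)$, and
by $(\ast)$ it commutes with $\partial^{(j)}$ for $j<p^l$. Therefore
\[
  \theta_b:=(b^*)^{-1}\circ\theta\circ b^*
\]
is admissible and congruent to $\theta$ modulo $T^N$. We show that
$\mu_{\theta_b}(w)\neq0$ for some $b$.

Let $\Omega$ be an algebraically closed field containing the domain $S[[T]]$. The
inclusion $S\to\Omega$ and the map $\theta\colon S\to\Omega$ are $\Omega$-points
$x$ and $y$ of the $K$-scheme $Q$. Their restrictions
$\sigma,\tau\colon F_l\to\Omega$ are distinct, because $F_l\ne K=C(F)$. For
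$f,g\in S$ we have
\[
  b^*\bigl(\mu_{\theta_b}(f\otimes g)\bigr)=b^*(f)\,\theta(b^*(g))
  =f(\sigma(b)x)\,g(\tau(b)y).
\]
Viewing $w$ as a function on $Q\times_KQ$, we obtain
\[
  b^*\bigl(\mu_{\theta_b}(w)\bigr)=w\bigl(\sigma(b)x,\ \tau(b)y\bigr).
  \tag{$\ast\ast$}
\]

Let $Z$ be the geometric fibre of $Q\times_KQ\to P\times_KP$ through $(x,y)$. The
image of $(x,y)$ in $P\times_KP$ is the homomorphism
$\mu_\theta\colon R\otimes_KR\to\Omega$. It is injective by
Lemma~\ref{lem constants}, since $C(E)=K$. As $S\otimes_KS$ is flat over
$R\otimes_KR$, the restriction map
\[
  S\otimes_KS\longrightarrow(S\otimes_KS)\otimes_{R\otimes_KR}\Omega=\Omega[Z]
\]
is injective as well. Thus $w|_Z\ne0$.

The geometric fibres of $Q\to P$ are torsors under $\cB$, so
$(b_1,b_2)\mapsto(b_1x,b_2y)$ is an isomorphism of smooth varieties
$\cB_\sigma\times_\Omega\cB_\tau\to Z$. By Lemma~\ref{lem forms}(2), the points
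$(\sigma(b)x,\tau(b)y)$ with $b\in\cB(F_l)$ are therefore dense in $Z$. So the
right-hand side of $(\ast\ast)$ is nonzero for some $b$, and we take
$\theta':=\theta_b$.
\end{proof}

\begin{thm}\label{thm connected}
An ID-embedding problem over $F$ whose kernel is connected and reduced is
properly solvable.
\end{thm}

\begin{proof}
Choose a finitely generated $K$-subalgebra $V\subseteq S$ with
$\Quot(V)=\Quot(S)$. Whatever the cardinality of $K$, the space $V\otimes_KV$ has
a countable $K$-basis $w_1,w_2,\dots$. We construct admissible iterative
derivations $\theta_0,\theta_1,\dots$ and integers $N_0<N_1<\cdots$ such that for
all $n$
\begin{enumerate}
\item[(a)] $\theta_{n+1}\equiv\theta_n\bmod T^{N_n}$,
\item[(b)] $\mu_{\theta_n}(w_1),\dots,\mu_{\theta_n}(w_n)$ are $K$-linearly
independent modulo $T^{N_n}$.
\end{enumerate}
Take $\theta_0$ from Lemma~\ref{lem exist} and $N_0=1$. Suppose that $\theta_n$
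and $N_n$ are given. If $\mu_{\theta_n}(w_{n+1})$ is not a $K$-linear combination
of the series in (b), put $\theta_{n+1}:=\theta_n$. Otherwise
$\mu_{\theta_n}(w)=0$ for some $w=w_{n+1}-\sum_{i\le n}c_iw_i$ with $c_i\in K$.
Proposition~\ref{prop perturb} then gives an admissible $\theta_{n+1}$ satisfying
(a) and $\mu_{\theta_{n+1}}(w)\neq0$. This nonzero series is divisible by
$T^{N_n}$, whereas the $\mu_{\theta_{n+1}}(w_i)$ with $i\le n$ are still
independent modulo $T^{N_n}$. So it does not lie in their span.

In both cases $\mu_{\theta_{n+1}}(w_1),\dots,\mu_{\theta_{n+1}}(w_{n+1})$ are
linearly independent. Their relations modulo $T^N$, for growing $N$, form a
descending chain of subspaces of $K^{n+1}$ with intersection zero. Hence they are
independent modulo $T^{N_{n+1}}$ for some $N_{n+1}>N_n$. This completes the
construction.

By (a) there is a map $\theta\colon S\to S[[T]]$ with
$\theta\equiv\theta_n\bmod T^{N_n}$ for all $n$. It is an admissible iterative
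derivation, since each of the required identities involves only finitely many
$\partial^{(j)}$. By (b), $\mu_\theta$ is injective on $V\otimes_KV$.
Lemma~\ref{lem constants} gives $C(\Quot(S))=K$, and
Proposition~\ref{prop criterion} applies.
\end{proof}

\section{The Embedding Theorem}

\begin{thm}\label{thm main}
Let $F$ be a function field of one variable whose field of constants $K$ is
algebraically closed of characteristic $p>0$. An ID-embedding problem of reduced
linear algebraic groups over $F$ is properly solvable whenever its kernel is
reduced.
\end{thm}

\begin{proof}
Let the problem be given by $E/F$ and $\beta\colon\tG\to\cG$, with kernel $\cA$.
The subgroup $\cA^\circ$ is normal in $\tG$, and $\tG/\cA^\circ\to\cG$ has the
finite reduced kernel $\cA/\cA^\circ$. Theorem~\ref{thm finite} gives a proper
solution $E'\supseteq E$ with group $\tG/\cA^\circ$. Theorem~\ref{thm connected},
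applied to $E'/F$ and $\tG\to\tG/\cA^\circ$, gives a proper solution
$\tE\supseteq E'$ with group $\tG$. Restriction from $\tE$ to $E$ is the
composite of the two epimorphisms, which is $\beta$.
\end{proof}

For $\cG=1$ we recover the result of Matzat and van der Put that every group is
an ID-Galois group over $F$.

\begin{remark}\label{rem convention}
The convention $\partial^{(1)}\ne0$ loses nothing. Suppose that
$\theta(F)\subseteq F[[T^{p^d}]]$ with $d\ge1$ maximal. If $E/F$ is defined by a
projective system, as it is throughout \cite{Ern11}, then also
$\theta(E)\subseteq E[[T^{p^d}]]$, and renaming $T^{p^d}$ as $T$ brings us back
to Theorem~\ref{thm main}.

For other extensions of such a field the statement can fail. By countability
there is a series $\varphi=T+\sum_{j\ge1}c_jT^{p^j}\in\mathbb F_p[[T]]$ which is
transcendental over $\mathbb F_p(T)$. Put $F=K(s)$ and $E=K(s,y)$, with
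$\theta(s)=s+T^p$ and $\theta(y)=y+\varphi$. Since $T^p$ and $\varphi$ remain
algebraically independent over $E$, we have $C(E)=K$, and $E/F$ is an
IPV-extension with group $\mathbb G_a$. Let $\tG$ be the group of upper
unitriangular $3\times3$ matrices and let $\beta$ be the $(1,2)$-entry. On the
IPV-ring of a proper solution, $\partial^{(1)}$ would be an $F$-linear derivation
commuting with $\theta$ and with $\tG(K)$. It would thus be an element of
$\operatorname{Lie}\tG$ fixed by the adjoint action. Such elements are killed by
$d\beta$, which contradicts $\partial^{(1)}(y)=1$.
\end{remark}

\end{document}
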